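\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[framemethod=tikz]{mdframed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ex}{\mathbb{E}}

\title{Spanners against Bounded-Degree Edge Failures:\\ A Short Proof by Encoding Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodwin, Haeupler, and Parter [SODA '24] proved that every $n$-node graph has a $(2k-1)$-spanner with $f^{1-1/k}n^{1+1/k}\cdot O(k)^k$ edges that tolerates every set of edge faults of maximum degree $f$. Their polynomial-time version loses a further polylogarithmic factor. We give a short, elementary proof of this theorem, which also improves the bounds:
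\begin{itemize}
\item \textbf{Spanners:} $23k^2f^{1-1/k}n^{1+1/k}$ edges suffice, and the spanner can be found in deterministic polynomial time.
\item \textbf{Certificates:} Setting $k=\Theta(\log n)$ recovers their $\widetilde O(fn)$-edge connectivity certificates, without expanders. Our key lemma also gives certificates of the optimal size $O(fn\log(2n/f))$ in polynomial time.
\end{itemize}
The proof finds a large family of walks from one node, and shows that a typical walk in the family is determined by its endpoint and a few small integers.
\end{abstract}

\section{Introduction}

A fault-tolerant sparsifier of a graph $G$ is a subgraph that continues to reflect the distances or the connectivity of $G$ after some edges fail. The classical model bounds the total number of failures. Bodwin, Haeupler, and Parter \cite{BHP24} introduced a much stronger model, which only bounds $\deg(F)$, the maximum number of edges of the fault set $F$ at any one node. This paper gives a simpler proof of their two main theorems, on spanners and on connectivity certificates.

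\subsection{Fault-Tolerant Spanners}

\begin{definition}[Faulty-Degree Spanners \cite{BHP24}]
A spanning subgraph $H$ of a weighted graph $G$ is an \emph{$f$-FD $t$-spanner} if $\dist_{H\setminus F}(u,v)\le t\cdot\dist_{G\setminus F}(u,v)$ for all nodes $u,v$ and all $F\subseteq E(G)$ with $\deg(F)\le f$.
\end{definition}

It is shown in \cite{BHP24} that $f$-FD $(2k-1)$-spanners with $f^{1-1/k}n^{1+1/k}\cdot O(k)^k$ edges always exist, and that they can be computed in polynomial time if a $\operatorname{polylog} n$ factor more edges are allowed. For constant $k$ the size is optimal under the girth conjecture, and Bodwin and Lopez \cite{BL26} have since made this lower bound unconditional. Parter and Tzalik \cite{PT25} asked for a simpler analysis of the upper bound, and noted that the factor $k^k$ might be unnecessary. To our knowledge, the original proof has remained the only one. We prove the following.

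\begin{theorem}[Main Result]\label{thm:main}
For all positive integers $n,k,f$, every $n$-node weighted graph has an $f$-FD $(2k-1)$-spanner with at most $23k^2f^{1-1/k}n^{1+1/k}$ edges. It can be computed in deterministic polynomial time.
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{llcl}
\toprule
\textbf{Stretch} & \textbf{Size} & \textbf{Polytime?} & \textbf{Citation}\\
\midrule
$2k-1$ & $O(k)^k\cdot f^{1-1/k}n^{1+1/k}$ & & \cite{BHP24}\\
$2k-1$ & $O(k)^k\cdot\widetilde O(f^{1-1/k}n^{1+1/k})$ & \checkmark & \cite{BHP24}\\
$2k-1$ & $O(k^2f^{1-1/k}n^{1+1/k})$ & \checkmark & Theorem \ref{thm:main}\\
$2k-1$ & $\Omega(f^{1-1/k}n^{1+1/k})$ & lower bound & \cite{BL26}\\
\midrule
$\operatorname{polylog} n$ & $\widetilde O(fn)$ & \checkmark & \cite{BHP24}\\
$O(\log n)$ & $O(fn\log^2 n)$ & \checkmark & Corollary \ref{cor:log}\\
connectivity & $O(fn\log(n/f))$ & & \cite{PT25}\\
connectivity & $O(fn\log(n/f))$ & \checkmark & Theorem \ref{thm:cert}\\
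connectivity & $\Omega(fn\log(n/f))$ & lower bound & \cite{PT25}\\
\bottomrule
\end{tabular}
\caption{Size bounds against edge faults of degree $f\le n/2$.}
\end{table}

\subsection{Connectivity Certificates}

\begin{definition}[Faulty-Degree Certificates \cite{BHP24}]
A spanning subgraph $H$ of $G$ is an \emph{$f$-FD connectivity certificate} if $H\setminus F$ and $G\setminus F$ have the same components for all $F\subseteq E(G)$ with $\deg(F)\le f$.
\end{definition}

The other main theorem of \cite{BHP24} constructs, in polynomial time, certificates with $\widetilde O(fn)$ edges and polylogarithmic stretch. The factor $O(k)^k$ prevents one from deducing it from their spanner bound, and it is proved separately through expander decomposition. It is a special case of Theorem \ref{thm:main}: take $k=\lceil\log_2(2n)\rceil$, so that $n^{1/k}\le2$.

\begin{corollary}\label{cor:log}
An $f$-FD $O(\log n)$-spanner with $O(fn\log^2 n)$ edges can be computed in deterministic polynomial time. In particular, it is an $f$-FD connectivity certificate.
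\end{corollary}

For connectivity alone, Parter and Tzalik \cite{PT25} determined the optimal size by a short divide-and-conquer argument. Their argument does not control distances, and they left an efficient construction open. For edge faults, our key lemma supplies one.

\begin{theorem}\label{thm:cert}
For $1\le f\le n$, an $f$-FD connectivity certificate with $O(fn\log(2n/f))$ edges can be computed in deterministic polynomial time.
\end{theorem}

\section{Technical Overview}

\paragraph{The Earlier Proof.}
The fault-tolerant greedy algorithm \cite{ADDJS93,BDPW18} keeps an edge $a$ when some fault set $F_a$ destroys all short paths between its endpoints among the earlier edges. In \cite{BHP24}, the output is first made nearly regular, of degree $d$. A three-stage \emph{counting lemma} then finds $\Omega(d/k)^k$ monotone paths per node. Two kinds of bad paths are counted and discarded, and a \emph{dispersion lemma} shows that few of the remaining paths share both endpoints. The bad paths are counted among all $O(d)^k$ paths per node, which is the source of the factor $k^k$.

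\paragraph{Our Proof.}
We keep the division into counting and dispersion, but replace both arguments. For counting, we delete the $D$ earliest edges at every node, $k$ times over. If any edge survives, then some node is the start of $D^k$ walks that go backwards in time and have exactly $D$ choices at each step. A fixed fault set hits a random such walk with probability at most $kf/D$.

For dispersion, we try to guess the first edge of this random walk from its endpoint $t$. Call one of the $D$ candidates $a$ \emph{plausible} if its far end reaches $t$ within $k-1$ steps, using earlier edges outside $F_a$. Guess the plausible edges first, from latest to earliest. If the true edge is plausible, then every wrong guess $a$ closes a short cycle with the walk, so $F_a$ must hit the walk. We expect at most $D\cdot kf/D=kf$ such guesses. If the true edge is not plausible we may need $D$ guesses, but this has probability at most $kf/D$. So each step takes $O(kf)$ guesses on average, and the last step takes none. This leads to $D^k\le 2n\cdot O(kf)^{k-1}$.

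The argument uses only linearity of expectation and Markov's inequality, so it works equally well for \emph{fractional} fault sets. These can be found by linear programming, and no rounding is needed. We therefore use them from the start.

\paragraph{Related Work.}
Analyzing the greedy algorithm through the sets $F_a$ is the blocking set method of Bodwin and Patel \cite{BP19}. Relaxing the greedy test to gain efficiency is due to Dinitz and Robelle \cite{DR20}. The fractional relaxation that we use appears in \cite{BHP24}, where it is rounded. The deletion process is R\"odl's device for finding monotone paths in edge-ordered graphs (see \cite{Mil17}). Comparing the last edges of two monotone paths is also the basis of the dispersion lemmas in \cite{BHP24,BHHT25}. Well-spread path families are used for other fault models in \cite{PPST25,PPT26}, and our encoding is in the spirit of the random-walk and entropy proofs of the Moore bound \cite{AHL02,BR10}. The new ingredient is the guessing argument, Lemma \ref{lem:rank}.

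\section{Preliminaries}

Graphs are simple and undirected, and edge weights are positive. Walks may repeat nodes and edges. For $x:E(H)\to\mathbb R_{\ge0}$ and a walk $W$, we write $x(W)$ for the sum of $x$ over the edges of $W$, with multiplicity. If the edges of $H$ are totally ordered, then $H_{<a}$ is the spanning subgraph of edges earlier than $a$.

\begin{definition}[Fractional Cuts]
An \emph{$(f,k)$-cut} between distinct nodes $u,v$ of $H$ is a function $x:E(H)\to\mathbb R_{\ge0}$ such that:
\begin{itemize}
\item at every node, the values of $x$ on the incident edges sum to at most $f$, and
\item $x(W)\ge1$ for every $u$--$v$ walk $W$ with at most $2k-1$ edges.
\end{itemize}
An edge-ordered graph $H$ is \emph{$(f,k)$-blocked} if every edge $a$ has an $(f,k)$-cut $x_a$ between its endpoints in $H_{<a}$. We extend $x_a$ by zero to the other edges of $H$.
\end{definition}

If $\deg(F)\le f$, then the indicator function of $F$ satisfies the first condition. Hence:
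\begin{equation}\label{eq:nocut}
\parbox{0.85\textwidth}{If $H$ has no $(f,k)$-cut between $u$ and $v$, then for every $F$ with $\deg(F)\le f$, the graph $H\setminus F$ has a $u$--$v$ walk with at most $2k-1$ edges.}
\end{equation}

\noindent\textbf{Roadmap.} Section \ref{sec:span} proves Theorem \ref{thm:main}, and Section \ref{sec:cert} proves Theorem \ref{thm:cert}. Section \ref{sec:lb} recalls the matching lower bound for spanners.

\section{Upper Bounds for FD Spanners}\label{sec:span}

\subsection{Proof Setup}

\begin{mdframed}[backgroundcolor=gray!20]
\begin{center}\textbf{Algorithm $\mathsf{FractionalGreedy}$}\end{center}
\begin{itemize}
\item Start with $H=(V(G),\emptyset)$.
\item Scan the edges $(u,v)$ of $G$ from lightest to heaviest. Add $(u,v)$ to $H$ if the current graph $H$ has an $(f,k)$-cut between $u$ and $v$.
\end{itemize}
\end{mdframed}

The output is an $f$-FD $(2k-1)$-spanner. Indeed, let $\deg(F)\le f$, and let $(u,v)$ be a rejected edge. By \eqref{eq:nocut}, $H\setminus F$ has a $u$--$v$ walk of at most $2k-1$ edges, none heavier than $(u,v)$. Replacing each rejected edge of a shortest path in $G\setminus F$ by such a walk gives the stretch bound.

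With its edges in order of insertion, the output is $(f,k)$-blocked by construction. It remains to bound the size of a blocked graph, and to implement the test.

\subsection{Counting Lemma}

\begin{definition}[Branching Systems]
Let $D$ be a positive integer. A \emph{$D$-branching system} in an edge-ordered graph consists of node sets $V_0,\dots,V_k$ with $V_k\neq\emptyset$ and, for each $1\le i\le k$ and $u\in V_i$, a set $E_i(u)$ of exactly $D$ edges at $u$. For each $(u,v)\in E_i(u)$ we require that $v\in V_{i-1}$ and, if $i\ge2$, that all edges of $E_{i-1}(v)$ are earlier than $(u,v)$.
\end{definition}

\begin{lemma}[Counting Lemma]\label{lem:count}
Every $n$-node edge-ordered graph $H$ with more than $kDn$ edges has a $D$-branching system.
\end{lemma}

\begin{proof}
Perform rounds $i=1,\dots,k$. In round $i$, let $E_i(u)$ be the $D$ earliest remaining edges at each node $u$, or all of them if fewer remain. Then delete $\bigcup_u E_i(u)$. Put $V_i=\{u:|E_i(u)|=D\}$ and $V_0=V(H)$.

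If an edge $(u,v)$ survives round $i$, then $v$ selected $D$ earlier edges in that round. That is, $v\in V_i$ and all edges of $E_i(v)$ are earlier than $(u,v)$. This applies to every edge of $E_{i+1}(u)$, as required. Each round deletes at most $Dn$ edges, so some edge survives round $k$, and $V_k\neq\emptyset$.
\end{proof}

\subsection{Dispersion Lemma}

Fix an $(f,k)$-blocked graph $H$ with $n$ nodes, and a $D$-branching system in it. An \emph{$i$-descent} from $v_i\in V_i$ is a walk $(v_i,v_{i-1},\dots,v_0)$ with $(v_j,v_{j-1})\in E_j(v_j)$ for all $1\le j\le i$. There are $D^i$ of them, and along each one the edges get strictly earlier.

In a uniformly random $i$-descent $W$ from a given node, each step is uniform among $D$ edges at the current node. For any fixed edge $a$, the values of $x_a$ on these $D$ edges sum to at most $f$. So $\Ex[x_a(W)]\le if/D$, and Markov's inequality gives
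\begin{equation}\label{eq:markov}
\Pr\bigl[x_a(W)\ge\tfrac12\bigr]\le\frac{2if}{D}.
\end{equation}

Let $1\le i\le k$ and $u\in V_i$, and let $t$ be any node. An edge $a=(u,v)\in E_i(u)$ is \emph{plausible for $t$} if $H_{<a}$ has a $v$--$t$ walk $Q$ with at most $k-1$ edges and $x_a(Q)<\frac12$. Let $L(i,u,t)$ be the list of the edges of $E_i(u)$ in which the plausible edges come first, from latest to earliest, followed by the others in a fixed order. The \emph{rank} $r(W)\in\{1,\dots,D\}$ of an $i$-descent $W$ from $u$ to $t$ is the position of its first edge in $L(i,u,t)$.

\begin{lemma}[Ranks Are Small]\label{lem:rank}
For $1\le i\le k$, a uniformly random $i$-descent $W$ from any $u\in V_i$ has $\Ex[r(W)]\le4kf$.
\end{lemma}

\begin{proof}
Let $b$ be the first edge of $W$, let $W'$ be the rest of $W$, and let $t$ be its last node.

If $b$ is not plausible for $t$, then $x_b(W')\ge\frac12$, since $W'$ lies in $H_{<b}$ and has at most $k-1$ edges.

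If $b$ is plausible for $t$, consider any edge $a$ listed before $b$. It is plausible for $t$, with some witness $Q$. It is also later than $b$, and hence later than every edge of $W$. So $W$ followed by the reverse of $Q$ is a walk in $H_{<a}$ between the endpoints of $a$, with at most $2k-1$ edges. Thus $x_a(W)+x_a(Q)\ge1$, which gives $x_a(W)\ge\frac12$.

In both cases,
\[
r(W)\le 1+\bigl|\{a\in E_i(u):x_a(W)\ge\tfrac12\}\bigr|+D\cdot\mathbf 1\bigl[x_b(W')\ge\tfrac12\bigr].
\]
Conditioned on $b$, the walk $W'$ is a uniformly random $(i-1)$-descent. Applying \eqref{eq:markov} to both terms,
\[
\Ex[r(W)]\le1+D\cdot\frac{2if}{D}+D\cdot\frac{2(i-1)f}{D}\le4kf.\qedhere
\]
\end{proof}

\begin{lemma}[Dispersion Lemma]\label{lem:disp}
If an $n$-node $(f,k)$-blocked graph has a $D$-branching system, then $D<22k\,f^{1-1/k}n^{1/k}$.
\end{lemma}

\begin{proof}
If $k=1$ then $D<n$, so assume $k\ge2$. Fix $v_k\in V_k$. Encode each $k$-descent $(v_k,\dots,v_0)$ by the tuple
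\[
(v_0,\ r_k,\dots,r_2),\qquad\text{where } r_i=r(v_i,\dots,v_0).
\]
The encoding is injective: once $v_i$ is known, for $i\ge2$, we read off $v_{i-1}$ from position $r_i$ of $L(i,v_i,v_0)$.

In a uniformly random $k$-descent, conditioned on $v_i$, the suffix $(v_i,\dots,v_0)$ is a uniformly random $i$-descent. So $\Ex[r_i]\le4kf$ by Lemma \ref{lem:rank}. By Markov's inequality, at least half of the $D^k$ descents satisfy $r_2+\dots+r_k\le R$, where $R:=8kf(k-1)$. There are $\binom{R}{k-1}$ sequences of $k-1$ positive integers with sum at most $R$, as one sees by taking partial sums. Therefore
\[
\frac{D^k}{2}\le n\binom{R}{k-1}\le n\Bigl(\frac{\mathrm eR}{k-1}\Bigr)^{k-1}=n\,(8\mathrm e kf)^{k-1}.
\]
Since $2\le 8\mathrm ek<22k$, we get $D^k<(22k)^kf^{k-1}n$.
\end{proof}

\subsection{Proof Wrapup}

Let $H$ be any $n$-node $(f,k)$-blocked graph, and let $D=\lfloor23k f^{1-1/k}n^{1/k}\rfloor$. Then $D\ge22kf^{1-1/k}n^{1/k}$, so by Lemma \ref{lem:disp}, $H$ has no $D$-branching system. By Lemma \ref{lem:count},
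\[
|E(H)|\le kDn\le23k^2f^{1-1/k}n^{1+1/k}.
\]
This is the size bound of Theorem \ref{thm:main}. It also applies to the exact greedy algorithm of \cite{BHP24}, whose fault sets $F_a$ are $\{0,1\}$-valued cuts.

\subsection{Polynomial Running Time}

\begin{lemma}\label{lem:lp}
One can decide in deterministic polynomial time whether $H$ has an $(f,k)$-cut between $u$ and $v$.
\end{lemma}

\begin{proof}
Let $\ell=\min\{2k-1,n\}$. Every $u$--$v$ walk contains a $u$--$v$ path, so it suffices to consider walks with at most $\ell$ edges. Take variables $x\ge0$ with sum at most $f$ at each node, and a variable $y_j(z)$ for each node $z$ and $0\le j\le\ell$. Require $y_0(u)=0$, $y_\ell(v)\ge1$, and
\[
y_j(z)\le y_{j-1}(z),\qquad y_j(z)\le y_{j-1}(z')+x(z',z)
\]
for all $j\ge1$, all nodes $z$, and all neighbors $z'$ of $z$.

Let $d_j(z)$ be the minimum of $x(W)$ over $u$--$z$ walks with at most $j$ edges, or $\infty$ if there are none. Any solution has $y_j(z)\le d_j(z)$ by induction on $j$, so its $x$ is a cut. Conversely, a cut $x$ extends to a solution by $y_j(z)=\min\{1,d_j(z)\}$. Feasibility of this polynomial-size linear system can be decided in polynomial time \cite{Kha79}.
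\end{proof}

The algorithm runs this test once per edge of $G$, so the proof of Theorem \ref{thm:main} is complete.

\section{Optimal Connectivity Certificates in Polynomial Time}\label{sec:cert}

Connectivity is transitive, so we may delete edges from $G$ rather than insert them. Each surviving edge then has a cut in the whole graph, and this saves the factor $k$ lost in Lemma \ref{lem:count}.

\begin{proof}[Proof of Theorem \ref{thm:cert}]
Let $k=\lceil\log_2(2n/f)\rceil$ and start with $H=G$. Scan the edges once, and delete an edge $a$ if the current graph $H\setminus\{a\}$ has no $(f,k)$-cut between the endpoints of $a$. This takes polynomial time by Lemma \ref{lem:lp}. By \eqref{eq:nocut}, no deletion changes the components of $H\setminus F$ for any $F$ with $\deg(F)\le f$. So the output $H$ is a certificate.

Each surviving edge $a$ had a cut when it was scanned. Restrict that cut to the final graph and give $a$ the value $1$. This yields an $(f+1,k)$-cut $x_a$ between the endpoints of $a$ in $H$ itself.

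Let $D=352kf$, and suppose that $|E(H)|>Dn$. Repeatedly removing nodes of degree less than $D$ leaves a nonempty subgraph $K$ of minimum degree at least $D$. Form a graph $K'$ with layers $V_i=V(K)\times\{i\}$ for $0\le i\le k$, in which $(u,i)$ is joined to $(v,i-1)$ whenever $u,v$ are adjacent in $K$. Order these edges by increasing $i$, breaking ties arbitrarily. Choosing $D$ edges from each node of $V_i$ to $V_{i-1}$ gives a $D$-branching system.

Moreover, $K'$ is $(4f,k)$-blocked. For a copy $a'$ of an edge $a$, give the value $x_a(b)$ to every copy of $b$ that is earlier than $a'$. A node of $K'$ meets at most two copies of any edge, so its values sum to at most $2(f+1)\le4f$. A walk in $K'_{<a'}$ between the endpoints of $a'$ projects to a walk in $H$ between the endpoints of $a$, with the same value and the same number of edges. So we have defined a $(4f,k)$-cut.

Since $(k+1)^{1/k}\le2$ and $(n/f)^{1/k}\le2$, Lemma \ref{lem:disp} gives
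\[
D<22k\,(4f)^{1-1/k}\bigl((k+1)n\bigr)^{1/k}\le22k\cdot4f\cdot2\cdot2=D,
\]
a contradiction. Hence $|E(H)|\le352kfn$.
\end{proof}

\section{Lower Bounds for FD Spanners}\label{sec:lb}

The theorem of \cite{BHP24} also asserts tightness under the girth conjecture. For completeness we include the known argument \cite{BDPW18,BHP24}; see \cite{BL26} for an unconditional one.

Fix $k$ and let $f\le n/2$. The girth conjecture provides a graph $\Gamma$ with $\lfloor n/f\rfloor$ nodes, girth greater than $2k$, and $\Omega((n/f)^{1+1/k})$ edges. Replace each node by $f$ copies and each edge by a complete bipartite graph, and pad with isolated nodes. The resulting $n$-node unweighted graph $G$ has $\Omega(f^{1-1/k}n^{1+1/k})$ edges.

Consider a copy $a$ of an edge $(u,v)$ of $\Gamma$, and let $F$ consist of all other copies of $(u,v)$. Then $\deg(F)\le f$. Any walk between the endpoints of $a$ that avoids $F\cup\{a\}$ projects to a $u$--$v$ walk in $\Gamma\setminus\{(u,v)\}$, and so has at least $2k$ edges. Every $f$-FD $(2k-1)$-spanner of $G$ must therefore contain $a$, and hence all of $G$.

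Thus Theorem \ref{thm:main} is tight for constant $k$. We do not know whether its factor $k^2$ can be reduced to $k$, which the lower bound of \cite{PT25} shows would be best possible when $k=\Theta(\log(n/f))$.

\begin{thebibliography}{BDPW18}

\bibitem[ADD+93]{ADDJS93}
I. Alth\"ofer, G. Das, D. Dobkin, D. Joseph, and J. Soares.
On sparse spanners of weighted graphs. \emph{Discrete Comput. Geom.}, 1993.

\bibitem[AHL02]{AHL02}
N. Alon, S. Hoory, and N. Linial.
The Moore bound for irregular graphs. \emph{Graphs Combin.}, 2002.

\bibitem[BDPW18]{BDPW18}
G. Bodwin, M. Dinitz, M. Parter, and V. Vassilevska Williams.
Optimal vertex fault tolerant spanners (for fixed stretch). \emph{SODA}, 2018.

\bibitem[BHHT25]{BHHT25}
G. Bodwin, B. Haeupler, D. E. Hershkowitz, and Z. Tan.
Simple length-constrained expander decompositions. arXiv:2510.10227, 2025.

\bibitem[BHP24]{BHP24}
G. Bodwin, B. Haeupler, and M. Parter.
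Fault-tolerant spanners against bounded-degree edge failures: Linearly more faults, almost for free. \emph{SODA}, 2024. arXiv:2309.06696.

\bibitem[BL26]{BL26}
G. Bodwin and A. Lopez.
Unconditional lower bounds for degree fault tolerant spanners. \emph{ESA}, 2026. arXiv:2607.07576.

\bibitem[BP19]{BP19}
G. Bodwin and S. Patel.
A trivial yet optimal solution to vertex fault tolerant spanners. \emph{PODC}, 2019.

\bibitem[BR10]{BR10}
S. A. Babu and J. Radhakrishnan.
An entropy based proof of the Moore bound for irregular graphs. arXiv:1011.1058, 2010.

\bibitem[DR20]{DR20}
M. Dinitz and C. Robelle.
Efficient and simple algorithms for fault-tolerant spanners. \emph{PODC}, 2020.

\bibitem[Kha79]{Kha79}
L. G. Khachiyan.
A polynomial algorithm in linear programming. \emph{Dokl. Akad. Nauk SSSR}, 1979.

\bibitem[Mil17]{Mil17}
K. G. Milans.
Monotone paths in dense edge-ordered graphs. \emph{J. Comb.}, 2017. arXiv:1509.02143.

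\bibitem[PPST25]{PPST25}
M. Parter, A. Petruschka, S. Sapir, and E. Tzalik.
Parks and recreation: Color fault-tolerant spanners made local. \emph{SODA}, 2025.

\bibitem[PPT26]{PPT26}
M. Parter, E. Popova, and E. Tzalik.
New fault-tolerant $(\alpha,\beta)$-spanners. arXiv:2610.33934, 2026.

\bibitem[PT25]{PT25}
M. Parter and E. Tzalik.
Connectivity certificate against bounded-degree faults: Simpler, better and supporting vertex faults. \emph{SOSA}, 2025. arXiv:2411.11054.

\end{thebibliography}

\end{document}
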